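\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dint}{\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dKR}{\mathrm{d}_{\mathrm{KR}}}
\newcommand{\dKol}{\mathrm{d}_{\mathrm{Kol}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}

\title{\bfseries An elementary proof of the limit laws\\ for longest edges in empty region graphs}
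\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Sambale, Schulte, and Th\"ale proved that the long edges of an empty region graph on a Poisson process of intensity $t$ in $\RR^d$ are asymptotically Poisson and that the longest edge obeys a Gumbel law, with error bounds in the Kantorovich--Rubinstein and the Kolmogorov distance. We give a short proof of both results that does not use Stein's method. The probabilistic part is a decomposition of space into independent cubes, and the geometric part is a comparison of the centroids of two regions. The argument is the same for all dimensions $d\ge2$ and all examples. It gives the rate $\log^{-(d-1)}(t)$, in place of $\log^{-(d-2)}(t)$ for $d\ge3$ and $\log^{-1/2}(t)$ for $d=2$, and it does not require star-shaped regions.
\end{abstract}

\section{Introduction and main results}

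\subsection{Introductory notes}

In an empty region graph \cite{CCL}, every pair of vertices determines a subset of $\RR^d$, and the pair is an edge if no third vertex falls into this set. For vertices drawn from a stationary Poisson process, Sambale, Schulte, and Th\"ale \cite{SST} obtained a quantitative Poisson limit theorem for the long edges and a quantitative Gumbel law for the longest one. Their proof uses two bounds derived by Stein's method, namely the process approximation theorem of Bobrowski, Schulte, and Yogeshwaran \cite{BSY} and a new Chen--Stein bound for the number of points. The resulting integrals are estimated one by one, with a separate argument in the plane. The geometric input is a lower bound for the volume of the difference of two regions. For translates it comes from an estimate of Schymura, and for rotated bodies of revolution from a slicing and compactness argument \cite[Section 4]{SST}.

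In this paper we replace these steps by the following three.
\begin{itemize}
\item We cut space into cubes and discard the few long edges near their boundaries. The remaining edges form independent point processes, to which an elementary second moment bound applies.
\item We bound the expected number of pairs of nearby long edges. In the coordinates given by the midpoint of an edge and the volume of its region, this comes down to integrating $e^{-u\|z\|}$ over $\RR^d$.
\item We obtain the geometric input from the fact that two bounded sets which almost coincide have almost the same centroid.
\end{itemize}
Only textbook facts about point processes are quoted, and no result of \cite{SST} or \cite{BSY} is used.

Each tool has a history. Blocks and bounds on pairs of nearby exceedances are classical in extreme value theory \cite{LLR}. For spatial versions see \cite{BMP,Chenavier}; the closest to ours is that of Chenavier \cite{Chenavier}, who treats dependent cubes by the Chen--Stein method. Our bound for independent summands is a variant of the theorems of Le Cam \cite{LeCam} and Grigelionis \cite{Grigelionis}, see also \cite{ChenXia}. Averaging over the position of a grid is the shifting technique of \cite{HM}. The centroid estimate adapts the standard bound of the Wasserstein distance by the diameter times the total variation distance \cite{GibbsSu}. From \cite{SST} we take the form of the assumptions in Section \ref{sec:General}, the computation of the intensity measure, and the outline of the pair estimate in Lemma \ref{lem:pairs}. This includes the averaging of two volume bounds, which is used there for $d=2$.

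\subsection{Empty region graphs}

Throughout, $d\ge2$ and $t\ge2$. We write $\vol$ for Lebesgue measure, $B^d(x,r)$ for the closed Euclidean ball with centre $x$ and radius $r$, and $\kappa_d$ for the volume of the unit ball. Suppose that compact sets $S(x,y)=S(y,x)\subset\RR^d$ are given, which depend measurably on the points $x\ne y$ and satisfy
\[
\vol(S(x,y))=\gamma\|x-y\|^d
\]
with a constant $\gamma>0$. Let $\eta_t$ be a Poisson process on $\RR^d$ with intensity measure $t\vol$. Two distinct points $x,y$ of $\eta_t$ form an \emph{edge} if $(\eta_t-\delta_x-\delta_y)(S(x,y))=0$, where $\delta_z$ is the unit mass at $z$. The set of edges is denoted by $\mathcal E_t$.

The next two examples contain the eight models of \cite{SST}. In both, $m:=(x+y)/2$ and $r:=\|x-y\|$.

\begin{example}[Centrally symmetric regions]\label{ex:sym}
The classical choices of $S(x,y)$ are
\begin{center}
\renewcommand{\arraystretch}{1.25}
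\begin{tabular}{ll}
Gabriel graph & $B^d(m,r/2)$,\\
strong nearest neighbour graph & $B^d(x,r)\cup B^d(y,r)$,\\
relative neighbourhood graph & $B^d(x,r)\cap B^d(y,r)$,\\
beta-skeleton graph, $\beta\ge1$ & $B^d\big(x+\frac\beta2(y-x),\frac\beta2r\big)\cap B^d\big(y+\frac\beta2(x-y),\frac\beta2r\big)$,\\
Mastercard graph & $\conv(B^d(x,r)\cup B^d(y,r))$,\\
Pacman graph, $\theta\in(0,2\pi]$ & $\conv(A_\theta(x,y)\cup A_\theta(y,x))$,\\
truncated slab graph & $\{z\in B^d(x,2r)\cap B^d(y,2r):|\langle z-m,y-x\rangle|\le r^2/2\}$,
\end{tabular}
\end{center}
where $A_\theta(x,y):=\{z\in B^d(x,r):\langle z-x,y-x\rangle\ge r\|z-x\|\cos(\theta/2)\}$.
\end{example}

\begin{example}[Generalised Gabriel graph]\label{ex:gen}
Here $S(x,y):=m+rK$ for a compact set $K\subset\RR^d$ of positive volume. In \cite{SST}, $K$ is also assumed to be star-shaped and to have interior points.
\end{example}

\subsection{Main results}

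Let $\LL^d$ be the space of lines through the origin, with its rotation-invariant probability measure $\nu$, and let $\mu(\dint s):=e^{-s}\,\dint s$ on $\RR$. With $\tau:=\log(\kappa_d/(2\gamma))$, we encode the edges by the point process
\[
\xi_t:=\sum_{\{x,y\}\in\mathcal E_t}\delta_{\left(\frac{x+y}2,\ \gamma t\|x-y\|^d-\log(t)-\tau,\ \operatorname{span}\{x-y\}\right)}
\]
on $\RR^d\times\RR\times\LL^d$. It will be compared with a Poisson process $\zeta$ with intensity measure $\vol\otimes\mu\otimes\nu$.

Call a measurable real function $h$ of finite counting measures \emph{$1$-Lipschitz} if $|h(\omega)-h(\omega')|\le\sup_B|\omega(B)-\omega'(B)|$ for all $\omega,\omega'$, where $B$ runs through the Borel sets. The \emph{Kantorovich--Rubinstein distance} of two point processes $\chi,\chi'$ with finite intensity measures is
\[
\dKR(\chi,\chi'):=\sup\big\{|\EE[h(\chi)]-\EE[h(\chi')]|:h\text{ is $1$-Lipschitz}\big\}.
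\]

\begin{theorem}\label{thm:Poisson}
Consider one of the graphs in Examples \ref{ex:sym} and \ref{ex:gen}. Let $W\subset\RR^d$ be a Borel set of finite volume and let $b\in\RR$. Then, for all $t\ge2$,
\[
\dKR\big(\xi_t|_{W\times[b,\infty)\times\LL^d},\,\zeta|_{W\times[b,\infty)\times\LL^d}\big)\le c\log^{-(d-1)}(t),
\]
where $c<\infty$ depends only on $d$, $\vol(W)$, $b$, and the parameter $\beta$, $\theta$, or $K$ of the model. Moreover, $\xi_t$ converges in distribution to $\zeta$ as $t\to\infty$.
\end{theorem}

Next, let $L_{t,W}$ be the largest length of an edge whose midpoint lies in $W$, and put
\[
T_{t,W}:=\gamma tL_{t,W}^d-\log(t)-\tau,
\]
with $T_{t,W}:=-\infty$ if there is no such edge. The \emph{Kolmogorov distance} of two random variables is $\dKol(X,Y):=\sup_{s\in\RR}|\PP(X\le s)-\PP(Y\le s)|$.

\begin{theorem}\label{thm:Gumbel}
In the situation of Theorem \ref{thm:Poisson}, let $G_W$ have the Gumbel distribution function $s\mapsto\exp(-\vol(W)e^{-s})$. Then, for all $t\ge2$,
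\[
\dKol(T_{t,W},G_W)\le c\log^{-(d-1)}(t),
\]
where $c<\infty$ depends only on $d$, $\vol(W)$, and the parameter of the model.
\end{theorem}

Since $d-1>\max\{d-2,1/2\}$ and $\log(t)\ge\log(2)$, these statements contain Theorems 1.9 and 1.10 of \cite{SST}. We do not claim that the exponent $d-1$ is optimal.

Section \ref{sec:Approx} treats sums of independent point processes. In Section \ref{sec:General} we deduce both limit laws from three assumptions on the regions, and in Section \ref{sec:Examples} we check these assumptions for the examples.

\section{Poisson approximation of independent superpositions}\label{sec:Approx}

Let $\chi=\sum_{i\ge0}\chi_i$ be a sum of point processes on a Borel subset $\YY$ of $\RR^d\times\RR\times\LL^d$. We assume that $\chi_1,\chi_2,\ldots$ are independent, while the remainder $\chi_0$ may depend on them in any way. Put $N_i:=\chi_i(\YY)$, $\lambda_i:=\EE[N_i]$, and
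\[
\lambda:=\sum_{i\ge0}\lambda_i,\qquad R_1:=\lambda_0+\sum_{i\ge1}\lambda_i^2,\qquad R_2:=\sum_{i\ge1}\EE[N_i(N_i-1)].
\]

\begin{proposition}\label{prop:sum}
Suppose that $0<\lambda<\infty$, and let $\Pi$ be a Poisson process with the same intensity measure as $\chi$. Then
\begin{align}
\dKR(\chi,\Pi)&\le 2R_1+R_2,\label{eq:sumKR}\\
|\PP(\chi(\YY)=0)-e^{-\lambda}|&\le\sqrt{R_1/\lambda}+(R_1+R_2)/\lambda.\label{eq:sumVoid}
\end{align}
\end{proposition}

\begin{proof}
We may take $\Pi=\sum_{i\ge0}\Pi_i$, where $\Pi_i$ is a Poisson process with the intensity measure of $\chi_i$, and the $\Pi_i$ are independent of each other and of $(\chi_i)_{i\ge0}$. Let $h$ be $1$-Lipschitz and, after subtracting a constant, let $h(0)=0$. For $\omega=\delta_{z_1}+\dots+\delta_{z_n}$ with $n\ge2$,
\[
\Big|h(\omega)-\int h(\delta_z)\,\omega(\dint z)\Big|\le|h(\omega)-h(\delta_{z_1})|+\sum_{j=2}^n|h(\delta_{z_j})|\le2(n-1)\le n(n-1),
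\]
and the left-hand side vanishes for $n\le1$. The integral has the same mean for $\omega=\chi_i$ and for $\omega=\Pi_i$, because the intensity measures agree. Hence
\[
\dKR(\chi_i,\Pi_i)\le\EE[N_i(N_i-1)]+\lambda_i^2.
\]
Now delete from $\chi$ and $\Pi$ the summands with $i=0$ or $i>k$, which changes $\dKR$ by at most the expected number of deleted points. Then replace $\chi_1,\dots,\chi_k$ by $\Pi_1,\dots,\Pi_k$ one at a time, conditioning in each step on the other summands. As $h(\,\cdot\,+\omega)$ is $1$-Lipschitz for every $\omega$, independence gives
\[
\dKR(\chi,\Pi)\le2\lambda_0+2\sum_{i>k}\lambda_i+\sum_{i=1}^k\dKR(\chi_i,\Pi_i).
\]
Letting $k\to\infty$ proves \eqref{eq:sumKR}.

For \eqref{eq:sumVoid}, the inequalities $1-n\le\one\{n=0\}\le1-n+n(n-1)$ for integers $n\ge0$ yield
\[
e^{-\lambda_i}-\lambda_i^2\le1-\lambda_i\le\PP(N_i=0)\le\exp\big(-\lambda_i+\EE[N_i(N_i-1)]\big).
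\]
The probability $P:=\PP(\chi(\YY)=0)$ lies between $\prod_{i\ge1}\PP(N_i=0)-\lambda_0$ and $\prod_{i\ge1}\PP(N_i=0)$. In a product of numbers from $[0,1]$, lowering one factor by $u$ lowers the product by at most $u$. Therefore
\[
e^{-\lambda}-R_1\le P\le e^{-(1-\varepsilon)\lambda},\qquad\text{where }\varepsilon:=(R_1+R_2)/\lambda.
\]
The lower bound and $e^{-\lambda}\le1/\lambda$ show that $e^{-\lambda}-P\le\min\{R_1,1/\lambda\}\le\sqrt{R_1/\lambda}$. It remains to see that $P-e^{-\lambda}\le\varepsilon$. This is trivial for $\varepsilon>1$, and otherwise convexity gives $e^{-(1-\varepsilon)\lambda}\le(1-\varepsilon)e^{-\lambda}+\varepsilon$.
\end{proof}

\section{Longest edges for general regions}\label{sec:General}

\subsection{Results}

By a \emph{pair} we mean a two-point set $p=\{x,y\}\subset\RR^d$. We write $m_p:=(x+y)/2$, $r_p:=\|x-y\|$, and $S_p:=S(x,y)$.

\begin{theorem}\label{thm:general}
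Suppose that there are constants $\gamma,\sigma>0$ and $\alpha\ge1/2$ such that, for all pairs $p$ and $q$,
\begin{itemize}
\item[(i)] $\vol(S_p)=\gamma r_p^d$,
\item[(ii)] $S_p\subseteq B_p:=B^d(m_p,\alpha r_p)$,
\item[(iii)] $\vol(S_q\setminus S_p)\ge\sigma r_q^{d-1}\|m_q-m_p\|$ whenever $r_p\le r_q$ and $B_p\cap B_q\ne\varnothing$.
\end{itemize}
Then the conclusions of Theorems \ref{thm:Poisson} and \ref{thm:Gumbel} hold, with $\alpha$, $\gamma$, and $\sigma$ as the parameters of the model.
\end{theorem}

\begin{remark}
In \cite[Theorems 3.1 and 3.2]{SST}, the inequality in (iii) is required only if $S_p\cap S_q\ne\varnothing$. This makes no difference. If $r_p\le r_q$ and the balls meet but the regions do not, then $\|m_q-m_p\|\le2\alpha r_q$ and $\vol(S_q\setminus S_p)=\gamma r_q^d$, so the inequality holds with the constant $\gamma/(2\alpha)$. Thus Theorem \ref{thm:general} contains those two theorems as well.
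\end{remark}

\subsection{Preparatory estimates}\label{sec:prep}

We assume (i)--(iii) and write $C$ for finite constants that depend only on $d$, $\alpha$, $\gamma$, and $\sigma$. Fix a Borel set $W$ with $0<\vol(W)<\infty$ and a number $b$ with
\[
\ell:=\log(t)+\tau+b>0.
\]
Put $\YY:=W\times[b,\infty)\times\LL^d$, $\chi:=\xi_t|_\YY$, and $w_p:=t\vol(S_p)=\gamma tr_p^d$. We call a pair $p$ \emph{long} if $m_p\in W$ and $w_p\ge\ell$, so that the points of $\chi$ correspond to the long edges.

Expectations are computed with the Mecke formula \cite[Theorem 4.4]{LP}. It states that, for measurable $f\ge0$,
\[
\EE\sum_{x_1,\dots,x_k\in\eta_t\text{ distinct}}f(x_1,\dots,x_k,\eta_t)=t^k\int_{(\RR^d)^k}\EE\big[f(x_1,\dots,x_k,\eta_t+\delta_{x_1}+\dots+\delta_{x_k})\big]\,\dint(x_1,\dots,x_k).
\]
Let $\bK$ be the image of $\frac{t^2}2\,\dint x\,\dint y$ under $(x,y)\mapsto\{x,y\}$. By the case $k=2$, the long edges have the intensity measure
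\[
\bL(\dint p):=\one\{p\text{ is long}\}\,e^{-w_p}\,\bK(\dint p).
\]
The substitution $(x,y)\mapsto((x+y)/2,x-y)$ preserves Lebesgue measure. Passing to polar coordinates for $x-y$ and then to $w=\gamma tr^d$, we find that the midpoint $m$, the value $w$, and the direction $D\in\LL^d$ of a pair are distributed under $\bK$ according to
\begin{equation}\label{eq:coord}
\frac{t^2}2\,d\kappa_dr^{d-1}\,\dint m\,\dint r\,\nu(\dint D)=te^\tau\,\dint m\,\dint w\,\nu(\dint D).
\end{equation}
Since $te^\tau e^{-w}=e^{-s}$ for $s=w-\log(t)-\tau$, the processes $\chi$ and $\zeta|_\YY$ have the same intensity measure. Its total mass, which is also that of $\bL$, equals $\lambda=\vol(W)e^{-b}$.

Our first lemma says that long edges are rarely close to each other.

\begin{lemma}\label{lem:pairs}
Let $Z$ be the number of $(p,q)$ such that $p$ and $q$ are distinct long edges with $B_p\cap B_q\ne\varnothing$. Then $\EE[Z]\le C\lambda\ell^{-(d-1)}$.
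\end{lemma}

\begin{proof}
At the cost of a factor $2$ we count only the case $r_p\le r_q$. Two distinct pairs have four or three points in total. After these points are added to $\eta_t$, both pairs can be edges only if $\eta_t(S_p\cup S_q)=0$, which has probability $e^{-w_p}e^{-t\vol(S_q\setminus S_p)}$. So the Mecke formula with $k=4$ and $k=3$ gives
\begin{equation}\label{eq:Z}
\EE[Z]\le2\int\bigg(\int F(p,q)\,\bK(\dint q)+\sum_{x\in p}t\int_{\RR^d}F(p,\{x,z\})\,\dint z\bigg)\bL(\dint p),
\end{equation}
where $F(p,q):=\one\{r_p\le r_q,\,B_p\cap B_q\ne\varnothing\}\,e^{-t\vol(S_q\setminus S_p)}$.

Fix a long pair $p=\{x,y\}$, and put $u:=\sigma tr_p^{d-1}$ and
\[
J:=t\int_{\RR^d}e^{-u\|z\|/2}\,\dint z=\frac{2^dd!\,\kappa_d\,t}{u^d}=\frac{2^dd!\,\kappa_d}{\sigma^d}\Big(\frac\gamma{w_p}\Big)^{d-1}\le C\ell^{-(d-1)}.
\]
Wherever $F(p,q)\ne0$, we have $w_q\ge w_p$ and, by (i) and (iii),
\[
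t\vol(S_q\setminus S_p)\ge w_q-w_p\qquad\text{and}\qquad t\vol(S_q\setminus S_p)\ge u\|m_q-m_p\|.
\]
The average of these two bounds, together with \eqref{eq:coord}, shows that
\[
\int F(p,q)\,\bK(\dint q)\le te^\tau\int_{w_p}^\infty e^{-(w-w_p)/2}\,\dint w\int_{\RR^d}e^{-u\|m-m_p\|/2}\,\dint m=2e^\tau J.
\]
For $q=\{x,z\}$ we have $m_q-m_p=(z-y)/2$, so the second bound gives $F(p,q)\le e^{-u\|z-y\|/2}$. Hence each of the two terms of the sum in \eqref{eq:Z} is at most $J$. As $\bL$ has mass $\lambda$, the claim follows.
\end{proof}

The second lemma brings $\chi$ into the form considered in Section \ref{sec:Approx}.

\begin{lemma}\label{lem:cubes}
There is a decomposition $\chi=\sum_{i\ge0}\chi_i$ with independent $\chi_1,\chi_2,\ldots$ such that
\[
R_1\le C\lambda e^{-\ell/(4d)}\qquad\text{and}\qquad R_2\le R_1+\EE[Z].
\]
\end{lemma}

\begin{proof}
Define $\rho>0$ by $t\rho^d=e^{\ell/2}$. For $v\in[0,\rho)^d$, let $Q_1,Q_2,\ldots$ be the half-open cubes of the grid $v+\rho\mathbb Z^d$. Let $\chi_i$, $i\ge1$, be the part of $\chi$ that comes from the long edges $p$ with $B_p\subseteq Q_i$, and let $\chi_0$ be the rest. The ball $B_p$ contains both $p$ and $S_p$. So $\chi_i$ is determined by $\eta_t|_{Q_i}$, and $\chi_1,\chi_2,\ldots$ are independent.

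If $v$ is chosen uniformly at random, a given ball $B_p$ meets the boundary of some cube with probability at most $2d\alpha r_p/\rho=2d\alpha(w_p/\gamma)^{1/d}e^{-\ell/(2d)}$. By Fubini's theorem, \eqref{eq:coord}, and Jensen's inequality, we can therefore fix a deterministic $v$ for which
\[
\lambda_0\le Ce^{-\ell/(2d)}\int w_p^{1/d}\,\bL(\dint p)=C\lambda e^{-\ell/(2d)}\int_0^\infty(\ell+s)^{1/d}e^{-s}\,\dint s\le C\lambda e^{-\ell/(2d)}(\ell+1)^{1/d}.
\]
For $i\ge1$, the edges in $\chi_i$ have their midpoints in $Q_i$, so that $\lambda_i\le\rho^de^{-b}=e^{\tau-\ell/2}$. Thus $\sum_{i\ge1}\lambda_i^2\le\lambda e^{\tau-\ell/2}$. Since $\ell+1\le4e^{\ell/4}$, the bound for $R_1$ follows.

Finally, $R_2$ is the expected number of $(p,q)$ such that $p$ and $q$ are distinct long edges whose balls lie in a common cube. Those with $B_p\cap B_q\ne\varnothing$ contribute at most $\EE[Z]$. The others have four distinct endpoints and disjoint regions. By the Mecke formula, their contribution is at most $\sum_{i\ge1}\bL(\{p:B_p\subseteq Q_i\})^2=\sum_{i\ge1}\lambda_i^2\le R_1$.
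\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

\begin{proof}
By \eqref{eq:coord}, the expected number of all edges with midpoint in $W$ is $te^\tau\vol(W)<\infty$. So $T_{t,W}$ is well defined, and there is nothing to prove if $\vol(W)=0$.

Let $\vol(W)>0$, put $b_t:=-\frac12\log(t)-\tau$, and suppose first that $b\ge b_t$, which means $\ell\ge\frac12\log(t)$. We insert Lemmas \ref{lem:pairs} and \ref{lem:cubes} into Proposition \ref{prop:sum}. Because $e^{-\ell/(8d)}\le C\ell^{-(d-1)}$, this gives
\begin{align}
\dKR(\xi_t|_\YY,\zeta|_\YY)&\le C\vol(W)e^{-b}\log^{-(d-1)}(t),\label{eq:KR}\\
\big|\PP(\xi_t(\YY)=0)-\exp(-\vol(W)e^{-b})\big|&\le C\log^{-(d-1)}(t).\label{eq:void}
\end{align}

\emph{The Poisson limit.} For $b\ge b_t$, the required bound is \eqref{eq:KR}. If $b<b_t$, then $\log(t)<2|b+\tau|$, and the trivial bound $2\vol(W)e^{-b}$ by the expected numbers of points suffices after enlarging $c$.

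For convergence in distribution it is enough that $\EE[\exp(-\int f\,\dint\xi_t)]\to\EE[\exp(-\int f\,\dint\zeta)]$ for all continuous $f\ge0$ with compact support \cite[Theorem 23.16]{Kallenberg}. Choose $W$ and $b$ such that $\YY$ contains the support of $f$. The function $\omega\mapsto\exp(-\int f\,\dint\omega)$ takes values in $[0,1]$ and is therefore $1$-Lipschitz on counting measures. So the convergence follows from \eqref{eq:KR}.

\emph{The Gumbel limit.} Almost surely no point of $\xi_t$ has second coordinate $b$, whence $\PP(T_{t,W}\le b)=\PP(\xi_t(\YY)=0)$. By \eqref{eq:void}, the distribution functions of $T_{t,W}$ and $G_W$ thus differ by at most $C\log^{-(d-1)}(t)$ on $[b_t,\infty)$. On $(-\infty,b_t)$ both are non-negative and bounded by their values at $b_t$. Consequently,
\[
\dKol(T_{t,W},G_W)\le C\log^{-(d-1)}(t)+\PP(G_W\le b_t)=C\log^{-(d-1)}(t)+\exp\big(-\vol(W)e^\tau\sqrt t\,\big),
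\]
which is at most $c\log^{-(d-1)}(t)$.
\end{proof}

\section{Proofs of Theorem \ref{thm:Poisson} and Theorem \ref{thm:Gumbel}}\label{sec:Examples}

Of the assumptions of Theorem \ref{thm:general}, only (iii) needs an argument. It follows from the position of the centroid $g_p:=\vol(S_p)^{-1}\int_{S_p}z\,\dint z$, whatever the shape of $S_p$.

\begin{lemma}\label{lem:centroid}
Suppose that (i) and (ii) hold and that there is $a\in\RR^d$ with $g_p=m_p+r_pa$ for all pairs $p$. Then (iii) holds with $\sigma=\gamma/(9\alpha)$.
\end{lemma}

\begin{proof}
Let $r_p\le r_q$ and $B_p\cap B_q\ne\varnothing$, and put $V:=\vol(S_q\setminus S_p)$. From $V=\vol(S_p\setminus S_q)+\gamma(r_q^d-r_p^d)$ we see that
\[
\vol(S_p\setminus S_q)\le V\qquad\text{and}\qquad\gamma r_q^{d-1}(r_q-r_p)\le V.
\]
By convexity, $g_p\in B_p$. Hence $\|a\|\le\alpha$, and $\|z-g_p\|\le4\alpha r_q$ for all $z\in B_p\cup B_q$. Since $z-g_p$ integrates to zero over $S_p$,
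\[
\gamma r_q^d\|g_q-g_p\|=\bigg\|\int_{S_q}(z-g_p)\,\dint z\bigg\|=\bigg\|\int_{S_q\setminus S_p}(z-g_p)\,\dint z-\int_{S_p\setminus S_q}(z-g_p)\,\dint z\bigg\|\le8\alpha r_qV.
\]
As $m_q-m_p=(g_q-g_p)-(r_q-r_p)a$, we conclude that $\gamma r_q^{d-1}\|m_q-m_p\|\le8\alpha V+\alpha V$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Poisson} and \ref{thm:Gumbel}]
In every example, $(S_p-m_p)/r_p$ is a rotated copy of one fixed compact set of positive volume, so (i) and (ii) hold. In Example \ref{ex:sym}, the point reflection $z\mapsto x+y-z$ exchanges $x$ and $y$ and maps $S(x,y)$ onto $S(y,x)=S(x,y)$. It therefore fixes the centroid, and Lemma \ref{lem:centroid} applies with $a=0$. In Example \ref{ex:gen}, the lemma applies with $a$ the centroid of $K$. Both theorems now follow from Theorem \ref{thm:general}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BMP} B.~Basrak, I.~Molchanov, and H.~Planini\'c, Extremal behavior of stationary marked point processes, arXiv:2210.01474.

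\bibitem{BSY} O.~Bobrowski, M.~Schulte, and D.~Yogeshwaran, Poisson process approximation under stabilization and Palm coupling, \emph{Ann. H. Lebesgue} \textbf{5} (2022), 1489--1534.

\bibitem{CCL} J.~Cardinal, S.~Collette, and S.~Langerman, Empty region graphs, \emph{Comput. Geom.} \textbf{42} (2009), 183--195.

\bibitem{ChenXia} L.~H.~Y.~Chen and A.~Xia, Poisson process approximation for dependent superposition of point processes, \emph{Bernoulli} \textbf{17} (2011), 530--544.

\bibitem{Chenavier} N.~Chenavier, A general study of extremes of stationary tessellations with examples, \emph{Stochastic Process. Appl.} \textbf{124} (2014), 2917--2953; arXiv:1310.5675.

\bibitem{GibbsSu} A.~L.~Gibbs and F.~E.~Su, On choosing and bounding probability metrics, \emph{Int. Stat. Rev.} \textbf{70} (2002), 419--435.

\bibitem{Grigelionis} B.~Grigelionis, On the convergence of sums of random step processes to a Poisson process, \emph{Theory Probab. Appl.} \textbf{8} (1963), 177--182.

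\bibitem{HM} D.~S.~Hochbaum and W.~Maass, Approximation schemes for covering and packing problems in image processing and VLSI, \emph{J. ACM} \textbf{32} (1985), 130--136.

\bibitem{Kallenberg} O.~Kallenberg, \emph{Foundations of Modern Probability}, 3rd edition, Springer, 2021.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{LLR} M.~R.~Leadbetter, G.~Lindgren, and H.~Rootz\'en, \emph{Extremes and Related Properties of Random Sequences and Processes}, Springer, 1983.

\bibitem{LeCam} L.~Le Cam, An approximation theorem for the Poisson binomial distribution, \emph{Pacific J. Math.} \textbf{10} (1960), 1181--1197.

\bibitem{SST} H.~Sambale, M.~Schulte, and C.~Th\"ale, Limit laws for longest edges in empty region graphs, arXiv:2604.09248 (2026).

\end{thebibliography}

\end{document}
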